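\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$^\prime$}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Short proofs for parabolic cut pairs]{Short proofs of the combination and decomposition theorems for parabolic cut pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srivastava constructs relatively hyperbolic groups with inseparable parabolic cut pairs in their boundaries by a combination theorem, and shows conversely that such pairs always come from this construction. We give short proofs of both theorems. They are deduced from the two directions of one statement about graphs glued along edges. The cut pairs are then found directly, with no need for a topological model of the boundary. We also correct the inseparability assertion in the general form of the combination theorem.
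\end{abstract}

\subjclass[2020]{20F67, 20E08}
\maketitle

\section{Introduction}
\label{sec:intro}

The boundary of a hyperbolic group records how the group splits. In particular, Bowditch \cite{Bow98} reads off the splittings of a one-ended hyperbolic group over two-ended subgroups from the cut pairs in its boundary. For a relatively hyperbolic pair $(G,\PP)$, Haulmark--Hruska \cite{HH} relate such splittings to loxodromic cut pairs in the Bowditch boundary $\partial(G,\PP)$. The relative setting also has cut pairs of a second kind. Hruska--Walsh \cite{HW} exhibit cut pairs that consist of two parabolic points and are \emph{inseparable}, meaning that no other cut pair separates their points. They show that such pairs lead to splittings over finite groups.

Srivastava \cite{Sri} accounts for these pairs with a combination theorem and a converse. The purpose of this paper is to give short proofs of both. The setting is an action of $G$ on a bipartite tree in which the white vertex groups $(G_v,\PP_v)$ are relatively hyperbolic and the red vertex groups are finite. Each red vertex $w$ carries a two-point set $\Lambda_w$, and a \emph{signature} identifies $\Lambda_w$ with a pair of parabolic points at each neighbor of $w$. The identifications group the parabolic points into \emph{parabolic trees}. Definition~\ref{def:signature} gives the details.

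\begin{thmA}[Combination]
Consider a $2$--admissible action of a finitely generated group $G$ on a tree, together with a signature, and let $\PP$ be the family of stabilizers of parabolic trees. Suppose each $\partial(G_v,\PP_v)$ is connected without cut points. Then $(G,\PP)$ is relatively hyperbolic, $\partial(G,\PP)$ is connected without cut points, and every $\Lambda_w$ is an inseparable parabolic cut pair.
\end{thmA}

This is Theorem~A of \cite{Sri}. Theorem~A$'$ of \cite{Sri} asserts relative hyperbolicity and the existence of inseparable parabolic cut pairs with no hypothesis on the vertex boundaries. The second assertion fails for the modular group, although its boundary is connected without cut points (Example~\ref{ex:farey}). We prove the first assertion and determine exactly when $\Lambda_w$ is inseparable. The \emph{sides} of $w$ below are the closed parts of the boundary that correspond to the branches of the tree at $w$ (see Section~\ref{sec:boundary}).

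\begin{thmAp}
Consider a $2$--admissible action of a finitely generated group $G$ on a tree, together with a signature, and let $\PP$ be the family of stabilizers of parabolic trees. Then the following hold.
\begin{enumerate}
\item The pair $(G,\PP)$ is relatively hyperbolic, each $\partial(G_v,\PP_v)$ embeds in $\partial(G,\PP)$, and each $\Lambda_w$ has disconnected complement in $\partial(G,\PP)$.
\item Suppose $\partial(G,\PP)$ is connected without cut points. Then $\Lambda_w$ is a parabolic cut pair. It fails to be inseparable if and only if $w$ has valence two and, within each of its two sides, a single point separates the two points of $\Lambda_w$.
\end{enumerate}
\end{thmAp}

The converse is Theorem~B of \cite{Sri}.

\begin{thmB}[Decomposition]
Let $(G,\PP)$ be relatively hyperbolic, with $G$ finitely generated. Suppose $\partial(G,\PP)$ is connected without cut points and contains an inseparable parabolic cut pair. Then $G$ has a $2$--admissible action on a tree and a signature for which $\PP$ is the family of stabilizers of parabolic trees.
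\end{thmB}

Our proofs are shorter than those of \cite{Sri} for three reasons. First, a circuit in the glued graph either lies in one piece or has a chord, and cutting along chords proves hyperbolicity as well as fineness. This replaces an auxiliary tree of graphs and a criterion of Kapovich--Rafi \cite{KR}. Second, the vertex boundaries have dense union in $\partial(G,\PP)$, so the remaining points never have to be described. In \cite{Sri} the cut pairs are reached by classifying the ends of the tree, constructing compatible metrics on the vertex boundaries, completing their union, and identifying the completion with $\partial(G,\PP)$. Third, our gluing statement is an equivalence. Theorem~B therefore follows by rerouting the edges of one graph, and no results on relative quasiconvexity are needed. The explicit models of the boundary in \cite[Theorems~C--E]{Sri} are of independent interest. We neither use nor reprove them.

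Several of the ideas below come from earlier work. Gluing fine graphs over a tree and using parabolic trees go back to Bigdely--Wise \cite{BW}. From \cite{Sri} we keep the glued graph, the induction for fineness, the passage from separating sets of the graph to separating sets of the boundary, and the use of proper discontinuity and Serre's lemma to place parabolic points in the tree. Tree decompositions and their relation to chords are classical \cite[Chapter~12]{Die}. Hyperbolicity under similar gluings is studied by Cohen--Coudert--Ducoffe--Lancin \cite{CCDL} for finite graphs and by Hamann--Lehner--Miraftab--R\"uhmann \cite{HLMR} for locally finite graphs. As in \cite{Sri}, the proof of Theorem~B starts from the cut pair tree of Papasoglu--Swenson \cite{PS} and Hruska--Walsh \cite{HW}. Haulmark--Manning \cite{HM} give a related construction for more general cut sets.

\subsection{Outline of the paper}
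Section~\ref{sec:prelim} states the background results that we use. In Section~\ref{sec:graphs} we prove the gluing statement and deduce relative hyperbolicity. Section~\ref{sec:boundary} completes the proofs of Theorems~A and~A$'$, and Section~\ref{sec:decomp} proves Theorem~B.

\section{Preliminaries}
\label{sec:prelim}

In this section we fix conventions, which agree with those of \cite{Sri}, and recall known facts about graphs, boundaries and trees.

\subsection{Relatively hyperbolic groups}
Graphs are simplicial, and we identify an edge with its pair of endpoints. A \emph{circuit} $c$ is an embedded closed edge path, so its length $|c|$ is at least $3$. A \emph{chord} of $c$ is an edge joining two nonconsecutive vertices of $c$. A graph is \emph{fine} if each edge lies in only finitely many circuits of any given length.

Let $\Area_N(c)$ be the least area of a disc diagram for $c$ in the complex obtained by filling all circuits of length at most $N$. A connected graph, locally finite or not, is hyperbolic if and only if there are $N$ and $C$ such that $\Area_N(c)\le C|c|$ for all circuits $c$; see \cite[\S3]{Bow12} and \cite[III.H.2]{BH}.

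\begin{defn}
Let $G$ be a finitely generated group, let $\Lambda$ be a nonempty $G$--set, and let $\PP=(P_p)_{p\in\Lambda}$ be the indexed family of point stabilizers. A \emph{$(G,\PP)$ graph} is a connected, fine, hyperbolic $G$--graph with vertex set $\Lambda$ that has finite quotient, finite edge stabilizers and finitely generated vertex stabilizers. If such a graph exists, $(G,\PP)$ is \emph{relatively hyperbolic}. The groups $P_p$ are allowed to be finite.
\end{defn}

\begin{lem}
\label{lem:change}
If $(G,\PP)$ is relatively hyperbolic, then every connected $G$--graph $K$ with vertex set $\Lambda$ and finitely many orbits of edges is a $(G,\PP)$ graph. In particular, every two-point subset of $\Lambda$ has finite stabilizer.
\end{lem}

\begin{proof}
Adding an orbit of edges to a $(G,\PP)$ graph $K_0$ gives another $(G,\PP)$ graph; see \cite[Lemma~4.5]{Bow12} and \cite[Lemmas~2.7 and~2.9]{MW}. So $K_0\cup K$ is a $(G,\PP)$ graph, and its subgraph $K$ is fine with finite edge stabilizers. The inclusion $K\to K_0\cup K$ is a quasi-isometry, because the ends of the edges of $K_0$ are at uniformly bounded distance in $K$.
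\end{proof}

\subsection{Bowditch boundaries and cut pairs}
Let $K$ be a $(G,\PP)$ graph and put $\Delta K=\Lambda\sqcup\partial K$. For $x\in\Delta K$ and a finite set $A\subset\Lambda$, let $N_K(x,A)$ consist of $x$ and all points joined to $x$ by some geodesic segment, ray or line that avoids $A\setminus\{x\}$. By Bowditch \cite[\S\S8--9]{Bow12}, these sets form neighborhood bases for a compact metrizable topology on $\Delta K$. The resulting $G$--space does not depend on $K$ and is the \emph{Bowditch boundary} $\partial(G,\PP)$. The points of $\Lambda$ are \emph{parabolic}, and they are dense. For $p\in\Lambda$, the group $P_p$ acts properly discontinuously on $\partial(G,\PP)\setminus\{p\}$, and it is infinite unless $p$ is isolated. A connected Bowditch boundary is locally connected \cite[Theorem~1.1]{DH}, so it is a Peano continuum.

A closed subset $C$ of a space $X$ \emph{separates} $a$ from $b$ if $X\setminus C$ is the disjoint union of two open sets containing $a$ and $b$ respectively. In a Peano continuum this means that $a$ and $b$ lie in different components of $X\setminus C$. In a connected space without cut points, a \emph{cut pair} is a two-point set with disconnected complement.

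\begin{thm}[{\cite[Theorem~6.6]{PS}, \cite[Proposition~5.9]{HW}}]
\label{thm:dualtree}
Let $G$ act on a Peano continuum $M$ without cut points, and let $W$ be an invariant set of at least two inseparable cut pairs. Then there is a bipartite $G$--tree $T$ with vertex set $V\sqcup W$ such that the following hold.
\begin{enumerate}
\item Every vertex in $V$ has valence at least $2$.
\item For $w\in W$ and $w',w''\in W\setminus\{w\}$, the vertex $w$ lies between $w'$ and $w''$ in $T$ if and only if $w$ separates a point of $w'$ from a point of $w''$ in $M$.
\end{enumerate}
\end{thm}

We call $T$ the tree \emph{dual} to $W$. In \cite{HW} it is constructed for the set of all inseparable cut pairs. For a smaller set $W$, collapse the edges not incident to $W$ and delete any leaves outside $W$.

\subsection{Groups acting on trees}
We need two standard facts. For the first see \cite[I.5.4]{Ser} and \cite[Lemma~1.11]{Gui}, and for the second see \cite[I.6.4--I.6.5]{Ser}.

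\begin{lem}
\label{lem:trees}
Let a group $H$ act on a tree without inversions.
\begin{enumerate}
\item\label{trees:fg} If the quotient and the edge stabilizers are finite, then $H$ is finitely generated if and only if all vertex stabilizers are.
\item\label{trees:serre} If $H$ is finitely generated, then either $H$ fixes a vertex or some element of $H$ translates along a line.
\end{enumerate}
\end{lem}

\section{Gluing and cutting fine hyperbolic graphs}
\label{sec:graphs}

In this section we rewrite a signature as a tree decomposition and prove Theorem~\ref{thm:glue}, which serves for both combination and decomposition.

Throughout the section, a finitely generated group $G$ acts on a bipartite tree $T$ with white vertices $V$ and red vertices $W$. We assume that
\begin{equation}
\label{eq:standing}
\parbox{0.82\textwidth}{the action preserves colors and has finite quotient, every vertex has valence at least $2$, and red vertices have finite stabilizers.}
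\end{equation}
The letters $v$, $w$ and $u$ denote white, red and arbitrary vertices, and $G_u$ is the stabilizer of $u$. It follows from \eqref{eq:standing} that red vertices have finite valence and, by Lemma~\ref{lem:trees}(\ref{trees:fg}), that each $G_v$ is finitely generated.

\begin{defn}[{\cite[\S3]{Sri}}]
\label{def:signature}
Suppose $G$ also acts on a disjoint union $\bigsqcup_u\Lambda_u$ with $g\Lambda_u=\Lambda_{gu}$, and let $\PP_v$ be the family of stabilizers of the points of $\Lambda_v$. These data form a \emph{$2$--admissible action} if each $\Lambda_w$ has two points and each $(G_v,\PP_v)$ is relatively hyperbolic.

A \emph{signature} is an equivariant family of injections $s_e\colon\Lambda_w\to\Lambda_v$, one for each edge $e=(v,w)$, such that distinct edges at $v$ have distinct images. Its \emph{parabolic forest} is the graph on $\bigsqcup_u\Lambda_u$ in which each $x\in\Lambda_w$ is joined to all the points $s_e(x)$. The components of this graph are the \emph{parabolic trees}.
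\end{defn}

\begin{defn}
A \emph{tree decomposition} of a $G$--set $\Lambda$ over $T$ is an equivariant family of nonempty subtrees $(T_p)_{p\in\Lambda}$ such that the sets $\Lambda_u=\{p\mid u\in T_p\}$ satisfy the following.
\begin{enumerate}
\item[(D1)] Each $\Lambda_w$ has two points, and $\Lambda_w\subset\Lambda_v$ when $v$ is adjacent to $w$.
\item[(D2)] If $w$ and $w'$ are distinct neighbors of a white vertex, then $\Lambda_w\ne\Lambda_{w'}$.
\end{enumerate}
We then write $\PP=(P_p)_{p\in\Lambda}$ for the point stabilizers and $\PP_v=(G_v\cap P_p)_{p\in\Lambda_v}$.
\end{defn}

\begin{lem}
\label{lem:dictionary}
A signature determines a tree decomposition of its set of parabolic trees, with the same sets $\Lambda_u$. Conversely, given a tree decomposition of $\Lambda$ with every $(G_v,\PP_v)$ relatively hyperbolic, the inclusions $\Lambda_w\subset\Lambda_v$ form a signature whose parabolic trees are equivariantly indexed by $\Lambda$.
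\end{lem}

\begin{proof}
Since each $s_e$ is injective, the projection from the parabolic forest to $T$ is locally injective. It therefore embeds each parabolic tree $p$ as a subtree $T_p$. This identifies $\Lambda_u$ with $\{p\mid u\in T_p\}$ and turns each $s_e$ into an inclusion. For the converse, the parabolic forest of the inclusions is $\bigsqcup_pT_p$.
\end{proof}

Fix a tree decomposition of $\Lambda$. A $G$--graph $K$ with vertex set $\Lambda$ is \emph{adapted} if every $\Lambda_w$ is an edge and every edge is contained in some $\Lambda_v$. We write $K_v$ for the subgraph induced on $\Lambda_v$. The main result of this section is the following.

\begin{thm}
\label{thm:glue}
An adapted graph $K$ is a $(G,\PP)$ graph if and only if every $K_v$ is a $(G_v,\PP_v)$ graph.
\end{thm}

The proof rests on three elementary properties of adapted graphs.

\begin{lem}
\label{lem:adapted}
Let $K$ be an adapted graph. Then the following hold.
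\begin{enumerate}
\item\label{ad:finite} If a two-point set lies in more than one $\Lambda_v$, then it equals $\Lambda_w$ for a vertex $w$ adjacent to all these $v$. In particular, each edge of $K$ lies in only finitely many $K_v$.
\item\label{ad:convex} Every geodesic of $K$ with both ends in $K_v$ lies in $K_v$.
\item\label{ad:chord} Every circuit of $K$ lies in some $K_v$ or has a chord.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\ne q$, each red vertex $w$ of the subtree $T_p\cap T_q$ has $\Lambda_w=\{p,q\}$. By (D2), this subtree has at most one red vertex, which gives (\ref{ad:finite}).

Adjacent vertices of $K$ have intersecting subtrees, so the subtrees along a path in $K$ have connected union. Hence
\begin{equation}
\label{eq:cross}
\parbox{0.82\textwidth}{if an edge $e=(v,w)$ lies between a vertex of $T_p$ and a vertex of $T_q$, then every path in $K$ from $p$ to $q$ has a vertex $r$ with $e\subset T_r$, and so with $r\in\Lambda_w$.}
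\end{equation}

Suppose a geodesic with ends in $\Lambda_v$ passes through $p\notin\Lambda_v$. Let $(v,w)$ be the first edge on the way from $v$ to $T_p$. By \eqref{eq:cross}, the geodesic meets $\Lambda_w$ both strictly before and strictly after $p$. This is impossible because $\Lambda_w$ is an edge, so (\ref{ad:convex}) holds.

Finitely many pairwise intersecting subtrees have a common vertex. So a circuit that lies in no $K_v$ has vertices $p,q$ with $T_p$ and $T_q$ disjoint. Choose an edge $(v,w)$ on the shortest path from $T_p$ to $T_q$. It lies in neither subtree, so by \eqref{eq:cross} both arcs of the circuit from $p$ to $q$ have an interior vertex in $\Lambda_w$. Thus $\Lambda_w$ is a chord, which proves (\ref{ad:chord}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
If $K$ is connected, fine and hyperbolic, then so is each $K_v$ by Lemma~\ref{lem:adapted}(\ref{ad:convex}). Conversely, suppose every $K_v$ has these three properties. Then $K$ is connected, since $K_v$ and $K_{v'}$ meet whenever $v$ and $v'$ have a common neighbor. By Lemma~\ref{lem:adapted}(\ref{ad:chord}), a circuit $c$ that lies in no $K_v$ is cut by a chord into two shorter circuits $c_1$ and $c_2$, with
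\begin{equation}
\label{eq:additive}
|c|-2=(|c_1|-2)+(|c_2|-2).
\end{equation}

The graphs $K_v$ fall into finitely many isomorphism classes, and every circuit satisfies $|c|\le3(|c|-2)$. So there are $N$ and $C$ such that
\[
\Area_N(c)\le C(|c|-2)
\]
whenever $c$ lies in some $K_v$. Since $\Area_N(c)\le\Area_N(c_1)+\Area_N(c_2)$, induction and \eqref{eq:additive} extend this bound to all circuits. Hence $K$ is hyperbolic.

Let $\mathcal C(f,n)$ be the set of circuits of length at most $n$ through an edge $f$. It is empty for $n=2$. Assume $\mathcal C(f,n-1)$ is finite for every $f$. By Lemma~\ref{lem:adapted}(\ref{ad:finite}), only finitely many members of $\mathcal C(f,n)$ lie in some $K_v$. Any other member is determined by a circuit $c_1\in\mathcal C(f,n-1)$, an edge $f'$ of $c_1$ and a circuit $c_2\in\mathcal C(f',n-1)$. So $\mathcal C(f,n)$ is finite, and $K$ is fine.

It remains to compare the actions. Consider the $G$--set of pairs $(f,v)$ with $f$ an edge of $K_v$. It maps onto the edge set of $K$ with finite fibers, by Lemma~\ref{lem:adapted}(\ref{ad:finite}). As $V/G$ is finite, $K$ has finitely many $G$--orbits of edges if and only if each $K_v$ has finitely many $G_v$--orbits of edges. Also, the stabilizer of $f$ in $G_v$ has finite index in its stabilizer in $G$, so one is finite if and only if the other is.

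Finally, the forest $\bigsqcup_pT_p$ has two edges over each edge of $T$. Hence $P_p$ acts on $T_p$ with finite quotient and finite edge stabilizers. By Lemma~\ref{lem:trees}(\ref{trees:fg}), $P_p$ is finitely generated if and only if $G_v\cap P_p$ is finitely generated for all $v\in T_p$.
\end{proof}

\begin{cor}
\label{cor:relhyp}
Given a $2$--admissible action with a signature, let $\Lambda$ be the set of parabolic trees. Then there is an adapted $(G,\PP)$ graph $K$ on $\Lambda$. In particular, $(G,\PP)$ is relatively hyperbolic.
\end{cor}

\begin{proof}
Use the tree decomposition of Lemma~\ref{lem:dictionary}. The neighbors $w$ of $v$ lie in finitely many $G_v$--orbits, so Lemma~\ref{lem:change} gives a $(G_v,\PP_v)$ graph $L_v$ that has all their pairs $\Lambda_w$ as edges. Choose $L_v$ for one $v$ in each orbit and put $L_{gv}=gL_v$. The union $K$ of these graphs is adapted, and $K_v=L_v$ by Lemma~\ref{lem:adapted}(\ref{ad:finite}). Now apply Theorem~\ref{thm:glue}.
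\end{proof}

\section{Finding cut pairs in the boundary}
\label{sec:boundary}

In this section we prove Theorems~A and~A$'$. Let $K$ be the graph of Corollary~\ref{cor:relhyp} and let $M=\Delta K=\partial(G,\PP)$. A \emph{branch} at $w$ is a component of the forest obtained from $T$ by deleting $w$ and its edges. The next lemma contains all that we need to know about $M$.

\begin{lem}
\label{lem:sides}
The following hold.
\begin{enumerate}
\item The inclusion $K_v\subset K$ extends to an embedding of $\partial(G_v,\PP_v)$ onto a subspace $M_v\subset M$.
\item For each $w$, the space $M\setminus\Lambda_w$ is a disjoint union of nonempty open sets $U_S$, one for each branch $S$ at $w$, with $M_v\setminus\Lambda_w\subset U_S$ for $v\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:adapted}(\ref{ad:convex}) the inclusion is isometric, so it extends to an injection $\Delta K_v\to\Delta K$. This map sends $N_{K_v}(x,A\cap\Lambda_v)$ into $N_K(x,A)$. It is therefore continuous, and by compactness it is an embedding.

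Assign to $p\in\Lambda\setminus\Lambda_w$ the branch containing $T_p$. This branch is constant along paths in $K$ that avoid $\Lambda_w$. If vertices $p_n$ tend to $x\in\partial K$ in the sense of Gromov, then geodesics from $p_m$ to $p_n$ avoid $\Lambda_w$ for large $m,n$. So the branch of $p_n$ is eventually constant, and we assign it to $x$. Interleaving two sequences shows that this is well defined.

Let $U_S$ be the set of points assigned to $S$. If $x\in U_S$ then $N_K(x,\Lambda_w)\subset U_S$, so $U_S$ is open. If $v\in S$ then $U_S$ contains $\Lambda_v\setminus\Lambda_w$, and hence also $\partial K_v$. Since $v$ has at least two neighbors, (D2) gives $|\Lambda_v|\ge3$, so $U_S$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Corollary~\ref{cor:relhyp} gives relative hyperbolicity. Let $C\subset M$ have at most one point. Each $M_v\setminus C$ is connected by hypothesis. If $v$ and $v'$ have a common neighbor $w$, then $M_v\setminus C$ and $M_{v'}\setminus C$ share a point of $\Lambda_w$. So $\bigcup_v(M_v\setminus C)$ is connected. It contains $\Lambda\setminus C$, so it is dense in $M\setminus C$, and $M\setminus C$ is connected. Thus $M$ is connected without cut points, and each $\Lambda_w$ is a parabolic cut pair by Lemma~\ref{lem:sides}.

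Now let $C$ be a two-point set disjoint from $\Lambda_w$, and let $v,v'$ be distinct neighbors of $w$. Lemma~\ref{lem:sides} gives $M_v\cap M_{v'}=\Lambda_w$, so one of these spaces, say $M_v$, contains at most one point of $C$. Then $M_v\setminus C$ is a connected subset of $M\setminus C$ containing $\Lambda_w$. Hence $\Lambda_w$ is inseparable.
\end{proof}

\begin{rem}
If the spaces $M_v$ also have no cut pairs, as is assumed in \cite[Corollary~6.7]{Sri}, then the first paragraph applies to every two-point set $C$ other than the sets $\Lambda_w$. In that case these are the only cut pairs of $M$.
\end{rem}

The \emph{sides} of $w$ are the closed sets $H_S=U_S\cup\Lambda_w$.

\begin{proof}[Proof of Theorem~A$'$]
Corollary~\ref{cor:relhyp} and Lemma~\ref{lem:sides} give (1). Suppose $M$ is connected without cut points, so that $\Lambda_w=\{a,b\}$ is a cut pair.

We claim that each side is connected. Suppose $H_S=A\sqcup B$ with $A$ and $B$ closed and nonempty. A part missing $\Lambda_w$ would be open and closed in $M$. So we may assume that $a\in A$, that $b\in B$, and that $A$ meets $U_S$. Then $A\setminus\{a\}$ is a nonempty proper open and closed subset of $M\setminus\{a\}$, which is a contradiction.

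A pair that separates $a$ from $b$ in $M$ does so in every side, so by the claim it meets every $U_S$. Then there are exactly two sides, and each contains exactly one point of the pair. Conversely, suppose there are two sides $H_1$ and $H_2$, and that $H_i\setminus\{c_i\}=A_i\sqcup B_i$ with relatively closed sets $A_i\ni a$ and $B_i\ni b$. Then $A_1\cup A_2$ and $B_1\cup B_2$ partition $M\setminus\{c_1,c_2\}$ into relatively closed sets. So $\{c_1,c_2\}$ is a cut pair separating $a$ from $b$.
\end{proof}

The exceptional case does occur.

\begin{exmp}
\label{ex:farey}
Let $G=\mathrm{PSL}_2(\mathbb Z)$ act on the Farey tessellation. Let $V$ be the set of triangles, $W$ the set of edges, and $T$ their incidence tree. Let $\Lambda_u$ be the set of ideal vertices of $u$. Then $G_w\cong\mathbb Z/2$, and $G_v\cong\mathbb Z/3$ has a triangle as a $(G_v,\PP_v)$ graph. The action is $2$--admissible and the inclusions form a signature. The parabolic trees correspond to the points of $\mathbb Q\cup\{\infty\}$, so $\PP$ is the family of cusp subgroups and $\partial(G,\PP)$ is a circle. A circle is connected without cut points and has no inseparable cut pair.
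\end{exmp}

\section{Splitting along parabolic cut pairs}
\label{sec:decomp}

In this section we prove the following result. Theorem~B is the case in which $W$ is the set of all inseparable parabolic cut pairs.

\begin{thm}
\label{thm:decomp}
Let $(G,\PP)$ be relatively hyperbolic with set of parabolic points $\Lambda$, and suppose $M=\partial(G,\PP)$ is connected without cut points. Let $W$ be a nonempty invariant set of inseparable parabolic cut pairs, with dual tree $T$. Then the action on $T$ is minimal and $2$--admissible, with $\Lambda_w=w$, and it has a signature whose parabolic trees are equivariantly indexed by $\Lambda$.
\end{thm}

Since $M$ has no isolated points, each $P_p$ is infinite. Each $G_w$ is finite by Lemma~\ref{lem:change}, so $W$ is infinite and Theorem~\ref{thm:dualtree} applies. Let $U$ be an open neighborhood of $p\in\Lambda$, and let $w\in W$ with $p\notin w$. Both $w$ and $M\setminus U$ are compact subsets of $M\setminus\{p\}$, so by proper discontinuity
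\begin{equation}
\label{eq:push}
gw\subset U\quad\text{for all but finitely many }g\in P_p.
\end{equation}

\begin{lem}
\label{lem:branches}
For each $w\in W$ there is a bijection $U\mapsto S(U)$ from the components of $M\setminus w$ to the branches at $w$, such that a red vertex $w'\ne w$ lies in $S(U)$ if and only if $w'\setminus w\subset U$. Moreover, the action on $T$ is minimal and satisfies \eqref{eq:standing}.
\end{lem}

\begin{proof}
By inseparability, each $w'\setminus w$ lies in one component of $M\setminus w$. By Theorem~\ref{thm:dualtree}, two red vertices determine the same component if and only if they lie in the same branch, and every branch contains a red vertex. Given any $w_0\in W$, every component $U$ contains a translate of $w_0$, by \eqref{eq:push} applied to a parabolic point of $U\setminus w_0$. This gives the bijection.

It also shows that every red vertex has valence at least $2$ and lies between two translates of $w_0$. Every white vertex lies between two red ones, so $T$ is the only invariant subtree containing a red vertex. No white vertex is fixed, since together with its neighbors it would span a proper subtree of this kind. Hence the action is minimal. If $\Sigma$ is a finite generating set of $G$, the translates of $\bigcup_{s\in\Sigma}[w_0,sw_0]$ form an invariant subtree. They cover $T$, so the quotient is finite.
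\end{proof}

For $p\in\Lambda$ and $w\in W$ with $p\notin w$, let $S(w,p)$ be the branch at $w$ corresponding to the component of $M\setminus w$ that contains $p$. Define
\[
T_p=\bigcap_{w\in W,\ p\notin w}S(w,p).
\]

\begin{lem}
\label{lem:locate}
The family $(T_p)_{p\in\Lambda}$ is a tree decomposition with $\Lambda_w=w$.
\end{lem}

\begin{proof}
The family is equivariant, and each $T_p$ is a subtree or is empty. Let $w'\in W$. If $p\notin w'$ then $w'\notin T_p$. If $p\in w'$ then, by Lemma~\ref{lem:branches}, every $S(w,p)$ contains $w'$ and hence also its neighbors. This gives $\Lambda_{w'}=w'$, (D1) and (D2).

It remains to show that $T_p$ is nonempty when $p$ lies in no member of $W$. For each $w$, \eqref{eq:push} gives $gw\in S(w,p)$ for all but finitely many $g\in P_p$. So no $g\in P_p$ translates along a line, since for $w$ on that line the vertices $g^nw$ and $g^{-n}w$ would lie in different branches at $w$ for all $n>0$. By Lemma~\ref{lem:trees}(\ref{trees:serre}), $P_p$ fixes a vertex $u$. Given $w$, choose $g\in P_p$ with $gw\in S(w,p)$. The distinct vertices $w$ and $gw$ are equidistant from $u$, so the segment $[u,gw]$ misses $w$. Thus $u\in S(w,p)$ for every $w$, which means that $u\in T_p$.
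\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $K_0$ be a $(G,\PP)$ graph. For one edge $\{x,y\}$ in each orbit, choose a path $v_0,w_1,v_1,\dots,w_k,v_k$ in $T$ with $x\in\Lambda_{v_0}$ and $y\in\Lambda_{v_k}$, and choose points $p_i\in w_i$. Any two consecutive terms of the sequence
\[
x,\ p_1,\ \dots,\ p_k,\ y
\]
lie in a common $\Lambda_v$. Let $K$ be the graph on $\Lambda$ whose edges are the members of $W$ and all translates of pairs of distinct consecutive terms of these sequences.

The graph $K$ is adapted and has finitely many orbits of edges. It is connected because $K_0$ is, so it is a $(G,\PP)$ graph by Lemma~\ref{lem:change}. By Theorem~\ref{thm:glue}, every $(G_v,\PP_v)$ is relatively hyperbolic. Lemma~\ref{lem:dictionary} now gives the required signature, and Lemma~\ref{lem:branches} gives minimality.
\end{proof}

\begin{thebibliography}{HLMR22}

\bibitem[BH99]{BH}
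M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bow98]{Bow98}
B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem[Bow12]{Bow12}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BW13]{BW}
H.~Bigdely and D.~T. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. \textbf{62} (2013), 387--406.

\bibitem[CCDL17]{CCDL}
N.~Cohen, D.~Coudert, G.~Ducoffe and A.~Lancin, \emph{Applying clique-decomposition for computing Gromov hyperbolicity}, Theoret. Comput. Sci. \textbf{690} (2017), 114--139.

\bibitem[DH24]{DH}
A.~Dasgupta and G.~C. Hruska, \emph{Local connectedness of boundaries for relatively hyperbolic groups}, J. Topol. \textbf{17} (2024).

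\bibitem[Die17]{Die}
R.~Diestel, \emph{Graph theory}, fifth edition, Grad. Texts in Math. 173, Springer, 2017.

\bibitem[Gui08]{Gui}
V.~Guirardel, \emph{Actions of finitely generated groups on $\mathbb R$--trees}, Ann. Inst. Fourier \textbf{58} (2008), 159--211; arXiv:math/0607295.

\bibitem[HH23]{HH}
M.~Haulmark and G.~C. Hruska, \emph{On canonical splittings of relatively hyperbolic groups}, Israel J. Math. \textbf{258} (2023); arXiv:1912.00886.

\bibitem[HLMR22]{HLMR}
M.~Hamann, F.~Lehner, B.~Miraftab and T.~R\"uhmann, \emph{A Stallings type theorem for quasi-transitive graphs}, J. Combin. Theory Ser. B \textbf{157} (2022); arXiv:1812.06312.

\bibitem[HM26]{HM}
M.~Haulmark and J.~F. Manning, \emph{From cut sets to cube complexes}, preprint, 2026, arXiv:2603.20424.

\bibitem[HW23]{HW}
G.~C. Hruska and G.~S. Walsh, \emph{Planar boundaries and parabolic subgroups}, Math. Res. Lett. \textbf{30} (2023); arXiv:2008.07639.

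\bibitem[KR14]{KR}
I.~Kapovich and K.~Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. \textbf{8} (2014), 391--414.

\bibitem[MW11]{MW}
E.~Mart\'inez-Pedroza and D.~T. Wise, \emph{Relative quasiconvexity using fine hyperbolic graphs}, Algebr. Geom. Topol. \textbf{11} (2011), 477--501.

\bibitem[PS11]{PS}
P.~Papasoglu and E.~Swenson, \emph{The cactus tree of a metric space}, Algebr. Geom. Topol. \textbf{11} (2011), 2547--2578.

\bibitem[Ser80]{Ser}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sri25]{Sri}
K.~Srivastava, \emph{Parabolic cut pairs in boundaries of relatively hyperbolic groups}, preprint, 2025, arXiv:2511.11900.

\end{thebibliography}

\end{document}
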